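\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dlog}{\,d\log}

\begin{document}
\title{A modular Gelfand--Kirillov theorem in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the skew field of fractions of the enveloping algebra is a Weyl field for $\mathfrak{sp}_4$ in every characteristic $p\geq 3$ and for $G_2$ in every characteristic $p\geq 5$. This settles the modular Gelfand--Kirillov conjecture for these Lie algebras. We describe the skew field by a one-form and a dihedral group of birational transformations, and we remove the symmetry by a Frobenius twist of Hilbert's Theorem 90. The isomorphism is linear over the Harish-Chandra center and respects the Poisson brackets on the centers. We show that for $\mathfrak{sp}_{2n}$ with $n\geq 3$ no isomorphism has both properties.
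\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The enveloping algebra of a finite-dimensional Lie algebra $\g$ has a skew field of fractions, $D(\g)$. Gelfand and Kirillov conjectured that, for $\g$ algebraic, this is the skew field of a Weyl algebra over a purely transcendental extension of the ground field \cite{GK1}. In characteristic zero they proved this in type $A$, and they proved it for all semisimple $\g$ after a finite extension of the center \cite{GK1,GK2}. The first counterexamples were semidirect products \cite{AOV}. Premet then disproved the conjecture for the simple Lie algebras of all types other than $A_n$, $C_n$ and $G_2$ \cite{Premet}.

Alev raised the same question in characteristic $p$, where it is called the modular Gelfand--Kirillov conjecture (see \cite[\S 1.3]{Premet}). Bois proved it for $\mathfrak{gl}_n$ and for $\mathfrak{sl}_n$ with $p\nmid n$ \cite{Bois}, using work of Premet and Tange \cite{PT}. Tange proved that the center of $D(\g)$ is rational in all types, under mild conditions on $p$ \cite{Tange}. The strong form of the conjecture asks for an isomorphism
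\begin{equation}\label{GK}
D(\g)\cong D_N(K)
\end{equation}
of $K$-algebras. Here $K$ is the fraction field of the Harish-Chandra center, $N$ is the number of positive roots and $D_N(K)$ is the $N$th Weyl field over $K$. Premet's argument, which rests on \cite{CKPR}, excludes \eqref{GK} for large $p$ outside types $A_n$, $C_n$ and $G_2$. The commutative obstruction that he uses vanishes in the last two types \cite{CKPR,AFR}. To our knowledge, neither form of the conjecture has been proved for the Lie algebra of any simple algebraic group outside type $A$. Our purpose is to prove \eqref{GK} for $\mathfrak{sp}_4$ and $G_2$ in all good characteristics.

Our use of Hilbert's Theorem 90 was suggested by the elliptic Garnier system of Ormerod and Rains \cite{OR}. They describe a matrix whose singular points occur in pairs by its kernels at those points, so that its symmetries become explicit birational involutions. They treat the condition $\bar{A}A=I$ by the factorization
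\begin{equation}\label{product}
A=\bar{B}^{-1}B
\end{equation}
of Hilbert's Theorem 90. In our setting an analogous matrix is the pencil attached to a generic element of $\g^*$. Its kernels determine a flag, and reordering its singular points gives an action of the Weyl group. Once the singular points are ordered, $D(\g)$ becomes a Weyl field, so the problem is to find coordinates that do not depend on the ordering.

The skew field is encoded by a one-form, which a gauge transformation such as the matrix $B$ in \eqref{product} will usually change. In characteristic $p$, if the cocycle is defined over $\mathbb{F}_p$, we may replace the entries of $B$ by their $p$th powers. The new matrix solves the same equation and has differential zero. In rank two this reduces \eqref{GK} to a question about a single surface, which we answer explicitly. The result is Theorem \ref{main}.

Our isomorphism respects the Poisson brackets on the centers. Theorem \ref{higher} shows that no isomorphism \eqref{GK} does so for $\mathfrak{sp}_{2n}$ with $n\geq3$. Hence, in types $C_n$ and $G_2$, such an isomorphism exists exactly when the rank is at most two. We do not decide the conjecture for $n\geq 3$ without this compatibility.

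In \S\ref{Background} we collect facts on Brauer groups and enveloping algebras, and give the twisted form of Hilbert's Theorem 90. In \S\ref{oneform} we restate \eqref{GK} in terms of a one-form. In \S\ref{involutions} we bring the two simple reflections to a normal form and reduce to a surface. In \S\ref{ranktwo} we find invariant coordinates on that surface and prove the conjecture. Finally, \S\ref{symplectic} treats the symplectic algebras of higher rank.

\section{Background}\label{Background}

Let $k$ be an algebraically closed field of characteristic $p>2$. All fields contain $k$, and differentials are taken over $k$ unless we say otherwise. For $a,b$ in a field $\mathbb{L}$, let $\mathcal{A}(a,b)$ be the $\mathbb{L}$-algebra with generators $\partial,x$ and relations
\[
\partial x-x\partial=1,\qquad \partial^p=a,\qquad x^p=b.
\]
It is central simple of degree $p$. For $b\neq0$ it is the cyclic algebra generated by $x$ and the Artin--Schreier element $x\partial$. If $P_1,Q_1,\ldots,P_N,Q_N$ are algebraically independent over $\mathbb{K}$, then over the field $\mathbb{K}(P,Q)$ we have
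\begin{equation}\label{Weyl}
\mathcal{A}(P_1,Q_1)\otimes\cdots\otimes\mathcal{A}(P_N,Q_N)\cong D_N(\mathbb{K}),
\end{equation}
since the left side is the central localization of the Weyl algebra.

\begin{thm}[Kato; see {\cite[\S 9.2]{GS}}]\label{Kato}
There is an additive map $\Omega^1_{\mathbb{L}}\to\operatorname{Br}(\mathbb{L})$, compatible with field extensions, that sends $a\,db$ to the class of $\mathcal{A}(a,b)$. It vanishes on the forms $db$ and $(c^p-c)\dlog b$.
\end{thm}

We use Hilbert's Theorem 90 in Speiser's form: if a finite group acts faithfully on $\mathbb{L}$ and semilinearly on a finite-dimensional $\mathbb{L}$-vector space, then that space has a basis of invariant vectors. Without its last assertion, the following is the no-name lemma of invariant theory.

\begin{lem}\label{H90}
Let a finite group $\mathcal{G}$ act on a field $\mathbb{M}$, and faithfully on a stable subfield $\mathbb{L}$. Let $t$ be a column of $r$ elements of $\mathbb{M}$ that are linearly independent over $\mathbb{L}$, and let $\delta$ be a row of $r$ elements of $\mathbb{M}$. Suppose that for every $g\in\mathcal{G}$,
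\[
g(t)=\rho(g)t,\qquad g(\delta)=\delta\rho(g)^{-1},\qquad \rho(g)\in\mathrm{GL}_r(\mathbb{F}_p).
\]
Then there is a matrix $B\in\mathrm{GL}_r(\mathbb{L})$ such that $t^*=Bt$ and $\delta^*=\delta B^{-1}$ are invariant and $\delta^*dt^*=\delta\,dt$.
\end{lem}

\begin{proof}
The $\mathbb{L}$-span of the entries of $t$ has an invariant basis $B_0t$, so that $g(B_0)\rho(g)=B_0$. Let $B$ be obtained by raising each entry of $B_0$ to the $p$th power. This operation fixes $\rho(g)$, hence $g(B)\rho(g)=B$. We also have $dB=0$.
\end{proof}

Now let $G$ be simply connected of type $C_n$, or of type $G_2$ with $p\geq5$. Let $\g=\n^-\oplus\mathfrak{h}\oplus\n$ be its Lie algebra, with simple roots $\alpha_i$, Chevalley generators $e_i,h_i,f_i$ and Weyl group $W$. Put $N=\dim\n$. Let $T$, $G_+$ and $G_-$ be the subgroups corresponding to $\mathfrak{h}$, $\n$ and $\n^-$. We use the following standard facts \cite{Veldkamp,BG,Tange,BMR}.
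\begin{itemize}
\item[$(Z_1)$] The center of $U(\g)$ is a domain of dimension $\dim\g$, generated by $U(\g)^G$ and the elements $a^p-a^{[p]}$ for $a\in\g$. If $Z$ is its fraction field, then $D(\g)=Z\cdot U(\g)$ is central simple of degree $p^N$ over $Z$.
\item[$(Z_2)$] The Harish-Chandra map identifies $U(\g)^G$ with $k[\lambda]^W$, which is a polynomial ring. Here $\lambda_i$ is $h_i$ with the usual shift by an integer, and $W$ acts linearly on the $\lambda_i$. We put $K=k(\lambda)^W$.
\item[$(Z_3)$] The Grothendieck--Springer map $G\times_{TG_-}(\g/\n^-)^*\to\g^*\times_{\mathfrak{h}^*/W}\mathfrak{h}^*$ is birational.
\item[$(Z_4)$] For a smooth affine variety over $\mathbb{F}_p$, the center of the ring of crystalline differential operators is the ring of functions on the cotangent bundle. A function $f$ corresponds to $f^p$, and the symbol of a vector field $v$ corresponds to $v^p-v^{[p]}$. We extend this identification $k$-linearly.
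\end{itemize}

\section{The associated one-form}\label{oneform}

The action of $\g$ on the open cell $G_+\times T$ of $G/G_-$ commutes with right translation by $T$. It gives a homomorphism
\[
\psi:U(\g)\to\mathcal{D}(G_+)\otimes k[\lambda],
\]
where $\mathcal{D}(G_+)$ is the $N$th Weyl algebra. On $U(\g)^G$ this is the Harish-Chandra map. Let $D'$ be the skew field of the target. By $(Z_4)$ its center is
\[
Z'=k(\lambda,u,\chi),
\]
where $(u,\chi)$ is the generic point of $T^*G_+=G_+\times\n^*$. We put $\nu_i=\lambda_i^p-\lambda_i$, and define $Y,X\in\g^*\otimes Z'$ and a one-form $\vartheta$ by
\begin{equation}\label{defs}
Y|_{\n^-}=0,\qquad Y(h_i)=\nu_i,\qquad Y|_{\n}=\chi,\qquad X=Y\circ\Ad(u)^{-1},\qquad \vartheta=\chi(u^{-1}du).
\end{equation}
Thus $X$ is the moment map and $\vartheta$ is the canonical form of $T^*G_+$. If $X$ is viewed as a matrix, then $\nu$ records an ordering of its eigenvalues and $u$ records the flag spanned by the corresponding eigenlines.

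\begin{lem}\label{center}
The map $\psi$ identifies $Z$ with $K(X)$, and $Z'=Z\otimes_Kk(\lambda)$. The Brauer class of $D(\g)\otimes_ZZ'$ is the image of $\vartheta$. The Galois group $W$ of $Z'/Z$ acts by
\begin{equation}\label{action}
s_i(u)=u\exp(\tau_ie_i),\qquad s_i(Y)=Y\circ\Ad(\exp\tau_ie_i),\qquad \tau_i=\frac{\nu_i}{Y(e_i)},
\end{equation}
and $s_i(\vartheta)=\vartheta+\nu_i\dlog\tau_i$.
\end{lem}

\begin{proof}
For $a$ in the Chevalley basis, $(Z_4)$ shows that $\psi(a^p-a^{[p]})$ is $X(a)$, up to a common sign. So the image of the center generates the field $K(X)$. By $(Z_3)$ we have $Z'=K(X)\otimes_Kk(\lambda)$. In particular $K(X)$ has transcendence degree $\dim\g$, so $\psi$ is injective on the center. We obtain a homomorphism $D(\g)\otimes_ZZ'\to D'$ of central simple $Z'$-algebras of degree $p^N$, which must be an isomorphism. By \eqref{Weyl}, the class of $D'$ is the image of the canonical form.

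Let $Y'=Y\circ\Ad(\exp\tau_ie_i)$. Then $Y'(f_i)=\tau_i\nu_i-\tau_i^2Y(e_i)=0$. The other negative root spaces span a subspace that is stable under $\exp(\tau_ie_i)$, so $Y'$ vanishes on $\n^-$. Also $Y'(h_j)=\nu_j-\alpha_i(h_j)\nu_i$. Thus \eqref{action} fixes $X$ and reflects $\nu$, and by $(Z_3)$ it is the action of $s_i$. Finally, $s_i(\vartheta)=\vartheta+Y(e_i)\,d\tau_i$.
\end{proof}

On $\chi$, the action \eqref{action} is the birational Weyl group action of Noumi and Yamada \cite{NY}.

For one-forms over a field containing $k(\lambda)$, we write $\beta\equiv\beta'$ if $\beta-\beta'$ is a sum of forms $df$ and $\nu_i\dlog f$. By Theorem \ref{Kato}, congruent forms have the same Brauer class. Congruences may be multiplied by elements of $\mathbb{F}_p$, they are preserved by $W$, and $s_i(\vartheta)\equiv\vartheta$. For any $\mathbb{F}_p$-linear combination $\mu$ of the $\nu_i$, we have the rules
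\begin{equation}\label{rules}
f\,dg\equiv-g\,df,\qquad \mu\dlog f\equiv0,\qquad f\dlog(f+\mu)\equiv0.
\end{equation}

\begin{cor}\label{criterion}
The isomorphism \eqref{GK} holds if there are $P_1,Q_1,\ldots,P_N,Q_N\in Z$ with the following properties.
\begin{itemize}
\item[$(W_1)$] They generate $Z$ over $K$.
\item[$(W_2)$] We have $\vartheta\equiv\sum P_i\,dQ_i$ over an extension $\tilde{Z}$ of $Z'$ such that $[\tilde{Z}:Z]$ is finite and prime to $p$.
\end{itemize}
\end{cor}

\begin{proof}
The $2N$ generators are algebraically independent, since $Z/K$ has transcendence degree $2N$. The $Z$-algebras $D(\g)$ and $\bigotimes\mathcal{A}(P_i,Q_i)$ both have degree $p^N$, and their classes agree over $\tilde{Z}$. The difference of the classes is killed by $p^N$ and by $[\tilde{Z}:Z]$, so it is zero. The algebras are therefore isomorphic, and \eqref{Weyl} applies.
\end{proof}

The field $Z$ carries the $K$-linear Poisson bracket
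\begin{equation}\label{bracket}
\{X(a),X(a')\}=X([a,a']),\qquad a,a'\in\g.
\end{equation}
Up to sign, its symplectic form is $d\vartheta$, taken relative to $k(\lambda)$. Congruent forms have the same relative differential. Hence $(W_2)$ also makes the $P_i$ and $Q_i$ Darboux coordinates for \eqref{bracket}.

\section{The two involutions}\label{involutions}

In this section and the next, $\g$ has rank two. We put $m=2$ for $\mathfrak{sp}_4$ and $m=3$ for $G_2$, so that $N=2m$, $|W|=4m$ and $p>m$. We take $\alpha_1$ to be short, which gives
\begin{equation}\label{params}
s_1:(\nu_1,\nu_2)\mapsto(-\nu_1,\nu_1+\nu_2),\qquad s_2:(\nu_1,\nu_2)\mapsto(\nu_1+m\nu_2,-\nu_2).
\end{equation}
We seek generators $y,\eta,c_1,\ldots,c_{N-1},\gamma_1,\ldots,\gamma_{N-1}$ of $Z'$ over $k(\lambda)$ in which both involutions are simple. Put $Z_0=k(\lambda,y,\eta,c_1,\ldots,c_{N-1})$, and let
\[
\phi(y)=y^2+c_2\quad(m=2),\qquad \phi(y)=y^3+c_2y+c_3\quad(m=3).
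\]
We require three properties.
\begin{itemize}
\item[$(N_1)$] The $c_j$ are $W$-invariant, and
\[
s_1:(y,\eta)\mapsto\left(y+\frac{\nu_1}{\eta},\,\eta\right),\qquad s_2:(y,\eta)\mapsto\left(y,\,\eta-\nu_2\frac{\phi'(y)}{\phi(y)}\right).
\]
\item[$(N_2)$] Each $s_i(\gamma_j)-\gamma_j$ lies in $Z_0(\gamma_{j+1},\ldots,\gamma_{N-1})$.
\item[$(N_3)$] We have $\vartheta\equiv\eta\,dy+\sum_j\gamma_j\,dc_j$.
\end{itemize}

\begin{lem}\label{normalform}
There are generators of $Z'$ with properties $(N_1)$, $(N_2)$ and $(N_3)$.
\end{lem}

\begin{proof}
Let $e_\theta$ span the highest root space. Let $e_0$ be the simple root vector whose root is orthogonal to the highest root, so $e_0=e_2$ for $m=2$ and $e_0=e_1$ for $m=3$. Then $\n=ke_0\oplus V\oplus ke_\theta$, where $V$ is the sum of the other $2m-2$ positive root spaces. The ideal $V\oplus ke_\theta$ is a Heisenberg algebra, with $[v,v']=\Omega(v,v')e_\theta$ for a symplectic form $\Omega$ on $V$.

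Put $z=Y(e_\theta)$, and define $w\in V\otimes Z'$ by $Y(v)=z\Omega(w,v)$ for $v\in V$. Then $\chi_0=\chi\circ\Ad(\exp(-w))$ vanishes on $V$. Put $C=\chi_0(e_0)$. There is a unique factorization
\[
u=\exp(w')\exp(\sigma_1e_\theta)\exp(\sigma_2e_0)\exp(w),\qquad w'\in V\otimes Z'.
\]
Thus $Z'=Z_1(w',\sigma_1,\sigma_2)$, where $Z_1=k(\lambda,\chi)=k(\lambda,z,C,w)$ is stable under $W$. The two middle factors fix $\chi_0$, so that $X|_\n=\chi_0\circ\Ad(\exp(-w'))$ and
\begin{equation}\label{Heis}
\vartheta=\frac{z}{2}\Omega(w,dw)-\frac{z}{2}\Omega(w',dw')+z\,d\sigma_1+C\,d\sigma_2.
\end{equation}
The elements $z$, $w'$ and $C$ are determined by $X$, so they are invariant. It then follows from \eqref{action} that $s_i(\sigma_j)-\sigma_j\in Z_1$.

We set $c_1=z$ and $c_2=m!\,C/z$. To treat the first term of \eqref{Heis}, we write $\sim$ for congruence up to elements of $Z_1\,dz+Z_1\,dC$.

For $m=2$ take $v_0=e_1$, $v_1=[e_1,e_2]$ and $e_\theta=[v_0,v_1]$, and write $w=w_0v_0+w_1v_1$. Put $y=w_0=Y(v_1)/z$ and $\eta=-zw_1=Y(e_1)$. Then $Z_1=k(\lambda,y,\eta,c_1,c_2)$ and
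\[
Y(e_2)=C+\frac{zy^2}{2}=\frac{z}{2}\phi(y),\qquad \frac{z}{2}\Omega(w,dw)\sim\eta\,dy.
\]
By \eqref{action}, $s_1$ adds $\tau_1$ to $y$ and fixes $\eta$, while $s_2$ fixes $y$ and subtracts $\tau_2zy$ from $\eta$. These are the formulas in $(N_1)$.

For $m=3$ take $v_0=e_2$, $v_{j+1}=[e_1,v_j]$ and $e_\theta=[v_0,v_3]=-[v_1,v_2]$. Write $w=\sum w_jv_j$, $a_j=Y(v_j)$ and $y=a_2/z$. Then
\[
(a_0,a_1,a_2,a_3)=z(-w_3,w_2,-w_1,w_0),\qquad Y(e_1)=C+\frac{zy^2}{2}-a_1w_0.
\]
We define $c_3$, $\gamma_3$ and $\eta$ by
\[
\Phi:=a_0w_0^2+\nu_2w_0=\frac{z}{6}\phi(y),\qquad \gamma_3=\frac{z}{6w_0},\qquad \eta=\frac{Y(e_1)}{w_0}=\gamma_3\phi'(y)-a_1.
\]
Then $Z_1=k(\lambda,y,\eta,c_1,c_2,c_3,\gamma_3)$. Since $a_0\,dw_0\equiv-\Phi\,d(1/w_0)\equiv d\Phi/w_0$, we have
\[
\frac{z}{2}\Omega(w,dw)\sim a_0\,dw_0-a_1\,dy\sim\eta\,dy+\gamma_3\,dc_3.
\]
The involution $s_2$ fixes $a_0$, $a_1$ and $y$, and adds $\nu_2/a_0$ to $w_0$. It therefore fixes $\Phi$ and $c_3$, and subtracts $\nu_2/\phi(y)$ from $\gamma_3$. This gives the stated action on $\eta$. The involution $s_1$ fixes $w_0$, $\gamma_3$ and $\eta$, and adds $\epsilon=\tau_1w_0=\nu_1/\eta$ to $y$. It adds $\tau_1Y(e_1)$ to $\nu_2$, so it changes $\Phi$ by
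\[
w_0^2\left(\tau_1a_1+\frac{\tau_1^2a_2}{2}+\frac{\tau_1^3a_3}{6}\right)+\tau_1w_0Y(e_1)=C\epsilon+\frac{z}{6}\left((y+\epsilon)^3-y^3\right).
\]
Hence $s_1$ fixes $c_3$ as well.

In both cases, write the coordinates of $w'$ in a symplectic basis as $c_j$ and $\gamma_j/z$ for $m<j<N$. These are invariant, and
\[
-\frac{z}{2}\Omega(w',dw')\equiv\sum_{j>m}\gamma_j\,dc_j+\beta_0\,dz,\qquad \beta_0=\frac{1}{2z}\sum_{j>m}c_j\gamma_j.
\]
Substituting into \eqref{Heis}, we find $\beta_1,\beta_2\in Z_1$ such that
\[
\vartheta\equiv\eta\,dy+\sum_{j\geq3}\gamma_j\,dc_j+(\beta_0+\beta_1-\sigma_1)\,dz+(\beta_2-\sigma_2)\,dC.
\]
We write the last two terms as $\gamma_1dc_1+\gamma_2dc_2$. This changes the two coefficients by an invertible matrix with invariant entries. So $\gamma_1,\gamma_2$ may replace $\sigma_1,\sigma_2$ as generators, and $W$ changes them by elements of $Z_1\subset Z_0(\gamma_3)$. This proves $(N_2)$ and $(N_3)$.
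\end{proof}

The action on $(y,\eta)$ involves the $c_j$ only through the roots $t_1,\ldots,t_m$ of $\phi$. As $m\leq3$, these roots can be moved to fixed positions. Let $\tilde{Z}=Z'(t_1,\ldots,t_m)$. The generators in Lemma \ref{normalform} are algebraically independent, so $\tilde{Z}/Z'$ is Galois with group the symmetric group $\Gamma$ on $m$ letters. We extend $W$ to $\tilde{Z}$ by fixing the $t_i$. Then $\tilde{Z}/Z$ is Galois with group
\[
\mathcal{G}=W\times\Gamma.
\]
Its order is $16$ or $72$, which is prime to $p$.

Let $\phi_0(x)=x^m-1$. We define $x$ and $\xi$ by
\begin{equation}\label{Mobius}
y=\frac{\mu_1x+\mu_2}{\mu_3x+\mu_4},\qquad \xi=\eta\frac{\partial y}{\partial x}-\frac{\nu_1\mu_3}{\mu_3x+\mu_4},\qquad \mu_i\in k(t_1,\ldots,t_m).
\end{equation}
For $m=2$ we take $y=t_1x$. For $m=3$ we take the transformation that sends the cube roots of unity, in a fixed order, to $t_1,t_2,t_3$. Put $S=k(\lambda,x,\xi)$.

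\begin{lem}\label{surface}
The group $\mathcal{G}$ preserves $S$ and acts faithfully on it. We have
\begin{equation}\label{standard}
s_1:(x,\xi)\mapsto\left(x+\frac{\nu_1}{\xi},\,\xi\right),\qquad s_2:(x,\xi)\mapsto\left(x,\,\xi-\nu_2\frac{\phi_0'(x)}{\phi_0(x)}\right).
\end{equation}
The group $\Gamma$ is generated by the maps $(x,\xi)\mapsto(\zeta x,\xi/\zeta)$ with $\zeta^m=1$, together with
\[
\iota:(x,\xi)\mapsto(1/x,\,-x^2\xi-\nu_1x)
\]
when $m=3$. The form $\xi\,dx$ is $\mathcal{G}$-invariant up to congruence.
\end{lem}

\begin{proof}
Let $\mu_0=\mu_1\mu_4-\mu_2\mu_3$ and $y^+=y+\nu_1/\eta$. Inverting \eqref{Mobius} gives
\[
\xi=\frac{\eta(\mu_1-\mu_3y)(\mu_1-\mu_3y^+)}{\mu_0},\qquad s_1(x)-x=\frac{\mu_0(y^+-y)}{(\mu_1-\mu_3y)(\mu_1-\mu_3y^+)}.
\]
As $s_1$ interchanges $y$ and $y^+$, its formula follows. Next, $\phi(y)$ is a multiple of $\phi_0(x)/(\mu_3x+\mu_4)^m$ by an element of $k(t_1,\ldots,t_m)$. Taking the logarithmic derivative in $x$ and using \eqref{params} gives the formula for $s_2$. It also gives
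\[
\tilde{\xi}:=\xi+\frac{\nu_1\phi_0'(x)}{m\phi_0(x)}=\left(\eta+\frac{\nu_1\phi'(y)}{m\phi(y)}\right)\frac{\partial y}{\partial x}.
\]
An element of $\Gamma$ fixes $y$ and $\eta$, and changes $x$ by a constant M\"obius transformation that permutes the roots of $\phi_0$. By the last formula it preserves $\tilde{\xi}\,dx$, which yields the stated generators. Faithfulness is seen on $\lambda$ and $x$. Finally $\xi\,dx\equiv\tilde{\xi}\,dx$, while $s_1$ and $s_2$ change $\xi\,dx$ by $\nu_1\dlog(\nu_1/\xi)$ and $-\nu_2\dlog\phi_0$ respectively.
\end{proof}

The group $\Gamma$ acts both on $S$ and on the $t_i$. Lemma \ref{H90} allows us to remove the second action.

\begin{thm}\label{decouple}
There are $P_i,Q_i\in Z$ for $1\leq i<N$ that generate $Z$ over $S^{\mathcal{G}}$ and satisfy
\[
\vartheta\equiv\xi\,dx+\sum_{i=1}^{N-1}P_i\,dQ_i
\]
over $\tilde{Z}$.
\end{thm}

\begin{proof}
Let $t$ be the column $(t_1,\ldots,t_{m-1})$, and let $\tilde{Z}_0=Z_0(t)=S(t,c_1,\ldots,c_{N-1})$. The entries of $dt$ and the forms $dc_2,\ldots,dc_m$ are related by an invertible matrix over $k(t)$. By \eqref{Mobius}, the form $\eta\,dy-\xi\,dx-\nu_1\dlog(\mu_3x+\mu_4)$ is a combination of $dc_2,\ldots,dc_m$ over $\tilde{Z}_0$. We absorb its coefficients into the $\gamma_j$, obtaining
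\begin{equation}\label{split}
\vartheta-\xi\,dx\equiv\sum_j\gamma_j\,dc_j.
\end{equation}
By $(N_2)$ we have $g(\gamma_j)-\gamma_j\in\tilde{Z}_0(\gamma_{j+1},\ldots,\gamma_{N-1})$ for all $g\in\mathcal{G}$. So the averages of the $\gamma_j$ over $\mathcal{G}$ still generate $\tilde{Z}$ over $\tilde{Z}_0$. They also satisfy \eqref{split}, because its left side is invariant up to congruence and the $c_j$ are invariant. We may therefore assume that every $\gamma_j$ is invariant.

Define a row $\delta$ by $\sum_{j=2}^m\gamma_j\,dc_j=\delta\,dt$. Since $t_1+\cdots+t_m=0$, the group $\mathcal{G}$ acts on $t$ by matrices over $\mathbb{F}_p$. It acts on $\delta$ by their inverses. Lemma \ref{H90}, with $\mathbb{L}=S$, provides invariant $t^*$ and $\delta^*$ such that $S(t^*,\delta^*)=S(t,\delta)$ and $\delta^*dt^*=\delta\,dt$.

We take for $(P_i,Q_i)$ the pairs $(\delta^*_i,t^*_i)$, together with the pairs $(\gamma_j,c_j)$ for $j=1$ and $j>m$. They are invariant and generate $\tilde{Z}$ over $S$. Hence $\tilde{Z}$ has degree at most $|\mathcal{G}|$ over $S^{\mathcal{G}}(P,Q)$, and this subfield is $Z$.
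\end{proof}

\section{The cases $m=2,3$ and the Gelfand--Kirillov conjecture}\label{ranktwo}

It remains to find one more pair of coordinates in $S^{\mathcal{G}}$. We put
\[
\kappa=\frac{\nu_1}{2},\qquad \ell=\frac{m}{2}(\nu_1+2\nu_2),\qquad E=\xi,\qquad H=x\xi+\kappa,\qquad F=x^2\xi+2\kappa x.
\]
Then $EF=H^2-\kappa^2$, and $s_1$ fixes $E$, $H$, $F$, $\ell$ and $\kappa^2$.

For $m=2$ we define
\begin{equation}\label{b2}
\Lambda=\frac{F}{E},\qquad b=\ell\,\frac{\Lambda+1}{\Lambda-1}-2H.
\end{equation}
For $m=3$ we put $E'=E^2/F$ and $F'=F^2/E$, and define in turn
\begin{gather}
A=\frac{E'+F'}{2}-H,\qquad J=\frac{F'-E'}{2}-\ell,\qquad r=J-\frac{A^2}{J},\nonumber\\
R_1=(r+\ell)^2-\kappa^2,\qquad R_2=(r+2\ell)^2-4\kappa^2,\nonumber\\
\Lambda=\frac{(J-r)R_2}{rR_1},\qquad b=r+\frac{2\ell}{1+\Lambda}.\label{b3}
\end{gather}

\begin{lem}\label{explicit}
In both cases $S^\Gamma=k(\lambda,b,\Lambda)$, and $\xi\,dx\equiv\varepsilon b\dlog\Lambda$ for some $\varepsilon\in\mathbb{F}_p^*$. The function $b$ is $W$-invariant.
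\end{lem}

\begin{proof}
Both \eqref{b2} and \eqref{b3} are built from $s_1$-invariants, so only the invariance of $b$ under $s_2$ will need proof. All congruences below follow from \eqref{rules}.

Let $m=2$. We have $S^\Gamma=k(\lambda,x^2,H)$ and $\Lambda=x^2(H+\kappa)/(H-\kappa)$, so $b$ and $\Lambda$ generate $S^\Gamma$ over $k(\lambda)$. Since $\frac{\Lambda+1}{\Lambda-1}\dlog\Lambda=d\log\frac{(\Lambda-1)^2}{\Lambda}$, we have
\[
\xi\,dx\equiv H\dlog x\equiv\tfrac12H\dlog\Lambda\equiv-\tfrac14b\dlog\Lambda.
\]
The involution $s_2$ fixes $x$ and $h=F-E=(x^2-1)\xi+\nu_1x$, and it interchanges $\nu_1$ and $\ell$. Eliminating $\xi$ in favor of $h$ gives
\[
b=\frac{(\nu_1+\ell)(x^2+1)h-2x(h^2+\nu_1\ell)}{(x^2-1)h},
\]
which is invariant.

Let $m=3$. The invariants of the rotations in $\Gamma$ form the field $k(\lambda,x^3,H)$. We have
\[
E'=\frac{(H-\kappa)^2}{x^3(H+\kappa)},\qquad E'=H+A-J-\ell,\qquad F'=H+A+J+\ell.
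\]
The relation $E'F'=H^2-\kappa^2$ becomes
\begin{equation}\label{AH}
2AH=(J+\ell)^2-\kappa^2-A^2.
\end{equation}
So this field is $k(\lambda,A,J)$. The involution $\iota$ sends $(E,H,F)$ to $(-F,-H,-E)$, hence $(A,J)$ to $(-A,J)$. Therefore
\[
S^\Gamma=k(\lambda,A^2,J)=k(\lambda,r,J)=k(\lambda,r,\Lambda)=k(\lambda,b,\Lambda).
\]

To follow the one-form, put $x'=(H-\kappa)/E'$. Then
\[
2(J+\ell)=(x'^2-1)E'+2\kappa x',\qquad A=(J+\ell+\kappa)\frac{x'-1}{x'+1},
\]
from which we obtain
\[
3\xi\,dx\equiv-H\dlog E'\equiv E'\,dx'\equiv(J+\ell)\dlog\frac{x'-1}{x'+1}\equiv J\dlog A.
\]
The polynomials $R_1$ and $R_2$ are products of factors $r+\mu$ as in \eqref{rules}, and $\frac{1}{1+\Lambda}\dlog\Lambda=d\log\frac{\Lambda}{1+\Lambda}$. Hence
\[
6\xi\,dx\equiv J\dlog\frac{A^2}{J^2}=r\dlog\frac{J-r}{r}\equiv r\dlog\Lambda\equiv b\dlog\Lambda.
\]

For the invariance of $b$, consider
\[
\Theta_+=E^2-F(H-\ell)=F(A-J),\qquad \Theta_-=\iota(\Theta_+)=F^2-E(H+\ell)=E(A+J).
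\]
In terms of $x$ and $\xi$ we have
\[
\Theta_+=(1-x^3)\,\xi\,s_2(\xi)+\nu_1s_2(\nu_1)\,x.
\]
So $s_2$ fixes $\Theta_+$, and it fixes $\Theta_-$ because it commutes with $\iota$. It also preserves the $k(\lambda)$-linear bracket with $\{\xi,x\}=1$, for which $\{E,H\}=E$, $\{H,F\}=F$ and $\{E,F\}=2H$. Thus $s_2$ fixes
\[
\Theta_0=-\tfrac12\{\Theta_+,\Theta_-\}=E^3+F^3-3EFH+H(H^2-\ell^2)=2AEF-(\ell^2-\kappa^2)H.
\]
Let $\Delta=(J-r)R_2+rR_1$. We use $E^3=EFE'$ and $F^3=EFF'$, eliminate $H$ by \eqref{AH}, and substitute $A^2=J(J-r)$. The result is
\[
\Theta_+\Theta_-=-EFJr,\qquad 2A\Theta_0=J(\Delta+2\ell R_1),\qquad A(\Theta_+^3-\Theta_-^3)=-EFJ^2\Delta.
\]
It follows that
\[
b=r+\frac{2\ell rR_1}{\Delta}=\frac{2\Theta_+\Theta_-\Theta_0}{\Theta_+^3-\Theta_-^3},
\]
which is invariant.
\end{proof}

A second use of Hilbert's Theorem 90, again with a $p$th power, makes $\Lambda$ invariant as well.

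\begin{lem}\label{lastpair}
There is an element $\Lambda^*$ such that $S^{\mathcal{G}}=K(b,\Lambda^*)$ and $\xi\,dx\equiv\varepsilon b\dlog\Lambda^*$.
\end{lem}

\begin{proof}
Let $\mathbb{L}=k(\lambda,b)$ and $s\in W$. By Lemmas \ref{surface} and \ref{explicit}, we have
\begin{equation}\label{sLambda}
b\dlog s(\Lambda)\equiv b\dlog\Lambda
\end{equation}
over $S$, which is a separable extension of $\mathbb{L}(\Lambda)$. Taking differentials relative to $k(\lambda)$ shows that $s(\Lambda)/\Lambda$ has derivative zero with respect to $\Lambda$. Since $s(\Lambda)$ generates $\mathbb{L}(\Lambda)$ over $\mathbb{L}$, this ratio has degree at most $2<p$ in $\Lambda$. It therefore lies in $\mathbb{L}$.

The line $\mathbb{L}\Lambda$ is thus stable under $W$, and has an invariant generator $\Lambda_1$. Let $\Lambda_2=\prod_{s\in W}s(\Lambda)$. Choose integers $i,j$ with $ip+j|W|=1$, and put $\Lambda^*=\Lambda_1^{ip}\Lambda_2^{j}$. This is an invariant generator of $\mathbb{L}\Lambda$, so $S^{\mathcal{G}}=K(b,\Lambda^*)$. By \eqref{sLambda},
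\[
b\dlog\Lambda^*=jb\dlog\Lambda_2\equiv j|W|\,b\dlog\Lambda=b\dlog\Lambda.\qedhere
\]
\end{proof}

We can now prove the conjecture.

\begin{thm}\label{main}
Let $\g$ be $\mathfrak{sp}_4$ over an algebraically closed field $k$ of characteristic $p\geq3$, or the Lie algebra of type $G_2$ over such a field of characteristic $p\geq5$. Then $D(\g)$ is isomorphic to $D_4(K)$ or $D_6(K)$ respectively, where $K=\operatorname{Frac}U(\g)^G$ is a field of rational functions in two variables over $k$. The isomorphism is $K$-linear, and the $p$th powers of the Weyl generators are Darboux coordinates for \eqref{bracket}.
\end{thm}

\begin{proof}
To the pairs of Theorem \ref{decouple} we add $P_N=\varepsilon b/\Lambda^*$ and $Q_N=\Lambda^*$. By Lemma \ref{lastpair}, these satisfy $(W_1)$ and $(W_2)$. The theorem follows from Corollary \ref{criterion}, the remark after it, and $(Z_2)$.
\end{proof}

\section{The symplectic algebras of higher rank}\label{symplectic}

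The last assertion of Theorem \ref{main} does not extend to higher rank. We detect this with a Pfister form and the residues of its symbol, a technique that goes back to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. We use three standard facts in characteristic different from two \cite{Lam,GMS}.
\begin{itemize}
\item The symbol of an isotropic Pfister form is zero.
\item If $q$ is anisotropic over a complete field with discrete valuation $v$, then $2v(q(x,y))\geq v(q(x))+v(q(y))$.
\item A class in $H^n(L(x_1,\ldots,x_r),\mathbb{Z}/2)$ with residue zero along every hypersurface of affine space comes from $L$.
\end{itemize}

Let $\g=\mathfrak{sp}(V,\omega)$ with $\dim V=2n$. Let $L$ be the subfield of $k(\lambda)$ fixed by $\lambda\mapsto-\lambda$, so that $k(\lambda)=L(\sqrt{c})$ with $c=\lambda_1^2$. Using the trace form we view $X$ as an operator. Its eigenvalues $\pm\mu_i$ are distinct and lie in $\sqrt{c}\,L^*$. The field $\mathbb{M}=Z\otimes_KL$ is the function field of the smooth $L$-variety $\mathcal{O}$ of elements of $\g$ with these eigenvalues.

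For a point $X$ of $\mathcal{O}$ over any field, put $q(x,y)=\omega(x,Xy)$. The planes $\ker(X^2-\mu_i^2)$ are orthogonal for $q$. Each has an orthogonal basis $x_i,Xx_i$, on which $q$ is isometric to $a_i\langle1,-c\rangle$ with $a_i=q(x_i)$. The $a_i$ are determined up to norms from the extension by $\sqrt{c}$, so the symbol
\[
\Sigma(X)=(c)\cup(-a_1a_2)\cup\cdots\cup(-a_1a_n)
\]
is well defined. The corresponding Pfister form contains $a_1q$ as a subform.

\begin{lem}\label{residue}
Let $n\geq3$, and let $R\supset L$ be a discrete valuation ring of $\mathbb{M}$ that is closed under \eqref{bracket}. Then the symbol $\Sigma(X)$ of the generic point has residue zero at $R$.
\end{lem}

\begin{proof}
Suppose not. Then $q$ is anisotropic over the completion, and the valuations of the $a_i$ take both parities. Let $\pi$ be a uniformizer and let $R'$ be the strict henselization of $R$. The bracket extends to $R'$ and preserves it. Put $R''=R'[\varpi]$ with $\varpi^2=\pi$, and let $\tau$ be the involution $\varpi\mapsto-\varpi$.

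Let $M$ be the $R''$-span of the vectors $x/\sqrt{q(x)}$ for $0\neq x\in V\otimes\mathbb{M}$. By anisotropy, $q$ is integral on $M$. The normalizations of the $x_i$ and $Xx_i$ are orthonormal, so they form a basis of $M$. In this basis the matrix of $X$ is invertible over $R''$. Hence $\omega$ is unimodular on $M$. Moreover $\tau$ has both eigenvalues $\pm1$ on $M/\varpi M$.

Fix a symplectic basis $v_i,v_i'$ of $V$. Let $\mathfrak{b}$ be the Borel subalgebra that preserves the flag defined by $v_1,\ldots,v_n$. We orthogonalize these vectors for $q$ over $\mathbb{M}$ and normalize them, obtaining $w_1,\ldots,w_n\in M$ with $\tau w_i=\epsilon_iw_i$ and $\epsilon_i=\pm1$. They span a Lagrangian direct summand, so they extend to a symplectic basis $w_i,w_i'$ of $M$. Any other extension over the fraction field is obtained by adding $\sum_i\beta_{ij}w_i$ to $w_j'$, with $\beta$ symmetric. Thus exactly one extension satisfies $q(w_i,w_j')=0$ for $i\leq j$. It lies in $M$, and by uniqueness $\tau w_i'=\epsilon_iw_i'$.

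Let $g$ send the fixed basis to this one, and put $\tilde{Y}=X\circ\Ad(g)$. Then $g$ lies in the Borel subgroup, $\tilde{Y}$ has coordinates in $R''$, and $\tau\tilde{Y}=\tilde{Y}\circ\Ad(s)$, where $s=\operatorname{diag}(\epsilon,\epsilon)\neq\pm1$. Under $\g\cong\operatorname{Sym}^2V$, the subalgebra $\mathfrak{b}$ is spanned by the $v_iv_j$ and $v_iv_j'$ with $i\leq j$. So $\tilde{Y}|_{\mathfrak{b}}$ is constant. The form $\tilde{Y}([\cdot,\cdot])$ is nondegenerate on $\mathfrak{b}$. Indeed, $\mathfrak{b}$ is the sum of the upper triangular matrices and an abelian ideal of symmetric matrices, and the form pairs these by a nonzero multiple of the trace.

For $a\in\g$, let $\hat{a}$ be the unique element of $a+\mathfrak{b}\otimes R''$ with $\tilde{Y}([\hat{a},\mathfrak{b}])=0$. Since $g^{-1}dg$ takes values in $\mathfrak{b}$ and $d\tilde{Y}$ vanishes on $\mathfrak{b}$, we have $d(\tilde{Y}(a))=(dX)(\Ad(g)\hat{a})$. Hence
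\begin{equation}\label{Dirac}
\{\tilde{Y}(a),\tilde{Y}(a')\}=\tilde{Y}([\hat{a},\hat{a}']).
\end{equation}
Let $\mathfrak{p}$ be the $(-1)$-eigenspace of $\Ad(s)$. If $j$ of the $\epsilon_i$ are negative, then $\dim\mathfrak{p}=4j(n-j)$, and $\mathfrak{p}\cap\mathfrak{b}$ has half this dimension. We compute the rank of \eqref{Dirac} on $\mathfrak{p}$, modulo $\varpi$, in two ways.

The reduction of $\tilde{Y}$ commutes with $s$ and has distinct eigenvalues, so its centralizer is fixed by $s$. Its alternating form is therefore $s$-invariant and nondegenerate on $\mathfrak{p}$. It is nondegenerate on $\mathfrak{p}\cap\mathfrak{b}$ as well. The map $a\mapsto\hat{a}$ reduces to the projection onto the orthogonal complement of $\mathfrak{p}\cap\mathfrak{b}$ in $\mathfrak{p}$. So the rank is $2j(n-j)\geq4$.

On the other hand, for $a\in\mathfrak{p}$ we have $\tilde{Y}(a)\in\varpi R'$. For $f,f'\in R'$,
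\[
\{\varpi f,\varpi f'\}=\pi\{f,f'\}+\tfrac12\left(f\{\pi,f'\}-f'\{\pi,f\}\right).
\]
Modulo $\varpi$ this has rank at most $2$, which is a contradiction.
\end{proof}

\begin{thm}\label{higher}
Let $\g=\mathfrak{sp}_{2n}$ with $n\geq3$ and $p\geq3$. Then $Z$ is not the fraction field of a polynomial ring over $K$ that is closed under \eqref{bracket}. In particular, no isomorphism \eqref{GK} respects the Poisson brackets on the centers.
\end{thm}

\begin{proof}
Otherwise $\mathbb{M}$ is the fraction field of such a ring over $L$. By Lemma \ref{residue}, the symbol of the generic point is then a constant class $\Sigma_0\in H^n(L,\mathbb{Z}/2)$. The variety $\mathcal{O}$ is smooth, and the $a_i$ may be chosen to be units near any given point. By specialization, $\Sigma(X)=\Sigma_0$ for every point $X$ of $\mathcal{O}$ over every extension of $L$.

All nonzero values of the $a_i$ occur, as we see by taking $X$ with blocks $\left(\begin{smallmatrix}0&\mu_i^2/a_i\\a_i&0\end{smallmatrix}\right)$ on $n$ orthogonal symplectic planes. The choice $a_2=-a_1$ over $L$ gives $\Sigma_0=0$. If instead the $a_i$ are indeterminates, successive residues of $\Sigma(X)$ give the class $(c)\neq0$. This is a contradiction.
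\end{proof}

\section{Discussion}

We have proved the modular Gelfand--Kirillov conjecture for $\mathfrak{sp}_4$ and $G_2$ in good characteristic. The formulas of \S\ref{ranktwo} were suggested by Slodowy's description of the subregular singularities of these algebras as $A_3$ and $D_4$ singularities with an action of $\Gamma$ \cite{Slodowy}. The Weyl generators involve the $p$th powers introduced in Lemma \ref{H90}, so the construction does not lift to characteristic zero. The bad primes remain open. So does the conjecture for $\mathfrak{sp}_{2n}$ with $n\geq3$, where Theorem \ref{higher} shows that an isomorphism over $K$ would have to alter the Poisson bracket on the center.

\end{document}
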